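\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}

\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rep}[1]{\langle #1\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\title{\textsc{Representation theory of the Drinfel'd doubles of Hopf algebras of finite representation type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

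\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Hopf algebra of finite representation type with the Chevalley property, in characteristic zero or in suitable positive characteristic. We find the simple modules, the projective modules and the quiver with relations of its Drinfel'd double $\D(H)$. We decompose the tensor product of any two simple modules, projective summands included, in terms of the fusion rules of $\D(H/\rad H)$. We then drop the Chevalley property. In characteristic zero we prove that $\D(H)$ is domestic whenever the principal block of $H$ is basic and of finite type, and we show that blocks of type $\tilde D$, which are not special biserial, do occur.
\end{abstract}

{\flushleft\bf Mathematics Subject Classification (2020):} 16T05, 16G20, 16G60, 18M15.

\section{Introduction}

This paper is concerned with the modules over the Drinfel'd double $\D(H)$ of a finite-dimensional Hopf algebra $H$ which has finite representation type but is not semisimple.

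The model for such a study is the work of K. Erdmann, E.L. Green, N. Snashall and R. Taillefer \cite{EGST,EGST2} on the duals $\Lambda_{n,d}$ of the generalised Taft algebras. They showed that $\D(\Lambda_{n,d})$ is tame and special biserial, the quiver of each non-simple block being a doubled cycle. They also decomposed the tensor product of two simple modules explicitly into simple and projective summands, and raised the question of what holds for other doubles. For Taft algebras, all the tensor products were computed by H-X. Chen, H. Mohammed and H. Sun \cite{CMS}. Doubles of pointed Hopf algebras of rank one were studied by L. Krop and D.E. Radford \cite{KR}, by M. Pereira \cite{Pe}, by H. Sun and H-X. Chen \cite{SC}, and most recently by H. Sun, H-X. Chen and Y. Zhang \cite{SCZ,SCZ2}, whose results on representations and projective class rings are the closest to ours. All these papers start from a pointed Hopf algebra, or its dual, with a given presentation.

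Our first purpose is to replace the group algebra in such a presentation by an arbitrary semisimple Hopf algebra. Recall that $H$ has the \textbf{Chevalley property} if its radical is a Hopf ideal. For every such $H$ of finite type in characteristic zero, we determine the blocks of $\D(H)$ (Theorem \ref{blocks}) and give a closed formula for the tensor product of two simple modules (Theorem \ref{tensor}). The product is always the direct sum of a semisimple module and a projective module. The proofs also apply in positive characteristic, under a condition which for $\Lambda_{n,d}$ is the one imposed in \cite{EGST}. They rest on a theorem of J. Yu, K. Li and G. Liu \cite{YLL} on the quiver of $H$.

One would like all of this to hold for every Hopf algebra of finite type in characteristic zero. For the quiver this is false. In Section \ref{sectionexample} we find Hopf algebras of finite type whose doubles have a block of type $\tilde D_{n+2}$, for every odd $n\geqslant 3$ (Theorem \ref{example}). Tameness, on the other hand, does not depend on the Chevalley property. In Section \ref{sectiontame} we prove that $\D(H)$ is domestic as soon as the principal block of $H$ is basic and of finite type (Theorem \ref{tame}). Nothing is assumed there about the other blocks or about $H^*$. In particular, the result applies to every Hopf algebra whose principal block is $\Lambda_{n,d}$.

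Two questions are not settled here. We do not know whether a Hopf algebra of finite type in characteristic zero must have a basic principal block. Nor do we know whether, under the hypothesis of Theorem \ref{tame} alone, tensor products of simple modules are semisimple up to projectives. We do prove this for the examples of Section \ref{sectionexample}.

Our general reference for representations of algebras is \cite{ARS}.

\section{Projectives and quiver for $\D(H)$}\label{sectionquiver}

\subsection{Preliminaries}

The field $k$ is algebraically closed. Hopf algebras and modules are finite-dimensional unless we say otherwise. We write $\Delta(y)=y_1\ot y_2$ and $(i)_q=1+q+\dots+q^{i-1}$.

Put $K=H^*$. The modules over $\D(H)$ and over $\D(K)$ form equivalent tensor categories, since both are equivalent to the centre of the category of $K$-comodules. We work with $\D(K)$, in the form whose modules are the left Yetter-Drinfel'd modules over $K$. It is the coalgebra $K\ot K^*$, and it contains $K$ and $K^{*op}$ as Hopf subalgebras. A functional $\psi\in K^*$ acts by $m\mapsto\psi(m_{-1})m_0$, and
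\begin{equation}\label{cross}
\psi\, y=y_2\,\psi(y_1\,?\,S(y_3))\qquad(y\in K).
\end{equation}
The algebra $\D(K)$ is symmetric (see \cite{Rd} and \cite[Section 1]{EGST}).

In Sections \ref{sectionquiver} and \ref{sectiontensor} we make the following assumption.
\begin{enumerate}[(C)]
\item[(C)] \emph{$H$ is not semisimple, has finite representation type and has the Chevalley property. Moreover $H/\rad H$ is cosemisimple and $\dim H\neq0$ in $k$.}
\end{enumerate}
The second sentence is automatic in characteristic zero \cite{LR}. For $\Lambda_{n,d}$ it says that $n\ne0$ in $k$. The coradical $K_0=(H/\rad H)^*$ of $K$ is a semisimple and cosemisimple Hopf subalgebra. Hence $S^2=\id$ on $K_0$ \cite{LR,EG}, and the category $\A$ of Yetter-Drinfel'd modules over $K_0$ is semisimple \cite{Rd}.

The presentation in the next proposition is of the kind obtained by A. Ardizzoni, C. Menini and F. Stumbo \cite{AMS}, and the last assertion follows A. Masuoka's method \cite{Ma}.

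\begin{prop}\label{structure}
There is a one-dimensional object $V$ of $\A$, with coaction given by a grouplike element $g$ and action given by a character $\chi$, such that $q=\chi(g)$ has finite order $d\geqslant2$. There are also $x\in K$ and $\lambda\in k$ such that $K=\bigoplus_{i=0}^{d-1}x^iK_0$ and
\[
\Delta(x)=x\ot1+g\ot x,\qquad hx=\chi(h_1)xh_2\quad(h\in K_0),\qquad x^d=\lambda(1-g^d).
\]
Replacing $\lambda$ by $0$ does not change the tensor category of $K$-comodules, up to equivalence.
\end{prop}

\begin{proof}
For the coradical filtration we have $\gr K=R\#K_0$, where $R$ is a connected graded Hopf algebra in $\A$ whose dual is generated in degree one. By \cite[Theorem 1.1]{YLL}, finite type implies that just one arrow of the link quiver of $K$ ends at $k1$, and that it starts at a one-dimensional subcoalgebra. This says that $V=R(1)$ has dimension one.

So $R^*=k[y]/(y^m)$ with $y$ primitive and $m\geqslant2$, which forces $\binom mi_q=0$ for $0<i<m$. Since $m$ divides $\dim H$, it is nonzero in $k$. From $(m)_q=0$ we see that $q$ has order $d\geqslant2$ dividing $m$. If $m>d$ then $\binom md_q=m/d\neq0$. Hence $m=d$ and $R=k[\bar x]/(\bar x^d)$.

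Using a coalgebra projection of $K$ onto $K_0$, lift $\bar x$ to an element $x'$ with $\Delta(x')=x'\ot1+g\ot x'$. Let $t\in K_0$ be the idempotent with $ht=\chi(h)t$ and $\chi(t)=1$. Left multiplication and the coaction $h\mapsto h_1gS(h_3)\ot h_2$ make $K_0$ an object of $\A$, and $\chi:K_0\to V$ is an epimorphism. It splits, and the image of a splitting can only be $kt$. Thus $t_1gS(t_3)\ot t_2=g\ot t$. It follows that $x=t_1x'S(t_2)$ is a lift of $\bar x$ with the stated coproduct and with $h_1xS(h_2)=\chi(h)x$.

By the $q$-binomial formula, $\Delta(x^d)=x^d\ot1+g^d\ot x^d$. The class of $x^d$ in degree one of $\gr K$ is therefore a multiple of $\bar x$. It commutes with $g$, so it is zero. Thus $x^d$ is a skew-primitive element of the cosemisimple coalgebra $K_0$, that is, $x^d=\lambda(1-g^d)$.

If $x^d=0$ then $K\cong\gr K$. Otherwise, take the trace of $h_1(1-g^d)S(h_2)=\chi^d(h)(1-g^d)$ in the regular representation of $K_0$. Here $g^d$ has trace zero and $S^2=\id$, so we get $\chi^d=\varepsilon$. Therefore $x^d$ is central in the infinite-dimensional Hopf algebra $k[x]\#K_0$, where
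\[
\Delta(x^d-\lambda)=\bigl(x^d-\lambda(1-g^d)\bigr)\ot1+g^d\ot(x^d-\lambda)=(x^d-\lambda)\ot1+g^d\ot x^d .
\]
So the quotient by $x^d-\lambda$ is a $(K,\gr K)$-bicomodule algebra of dimension $\dim K$. Its two Galois maps are bijective, because their associated graded maps are the Galois maps of $\gr K$. A bi-Galois object induces a tensor equivalence of comodule categories \cite{Scha}.
\end{proof}

The assignments $h\mapsto\left(\begin{smallmatrix}\chi(h)&0\\0&\varepsilon(h)\end{smallmatrix}\right)$ and $x\mapsto\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ define a representation of $K$. Write it as $\left(\begin{smallmatrix}g'&f\\0&\varepsilon\end{smallmatrix}\right)$ with $g',f\in K^*$. In $\D(K)$ put $e=x$ and $\kappa=gg'=g'g$. For every $\lambda$, formula \eqref{cross} and the coproduct of $x$ give
\begin{equation}\label{relations}
\begin{gathered}
ge=qeg,\quad g'e=qeg',\quad gf=q^{-1}fg,\quad g'f=q^{-1}fg',\quad f^d=0,\\
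fe-qef=1-\kappa,\qquad \Delta(e)=e\ot1+g\ot e,\qquad\Delta(f)=f\ot1+g'\ot f .
\end{gathered}
\end{equation}

By Proposition \ref{structure} we may take $\lambda=0$, and we do so until the end of Section \ref{sectiontensor}. Then $\D(K_0)\subseteq\D(K)$. On an object of $\A$, the element $\kappa$ acts as the double braiding with $V$.

\begin{lemma}\label{modules}
We have $\D(K)=\bigoplus_{0\leqslant i,j<d}e^i\,\D(K_0)f^j$. A $\D(K)$-module is the same as an object $N$ of $\A$ with linear operators $e,f$ such that $e^d=f^d=0$, $fe-qef=1-\kappa$, and the maps $x\ot m\mapsto em$ and $m\mapsto x\ot fm$ are morphisms $V\ot N\to N$ and $N\to V\ot N$ in $\A$.
\end{lemma}

\begin{proof}
These conditions hold in every module, by Proposition \ref{structure}, \eqref{cross} and \eqref{relations}. The algebra which they define is spanned by the subspaces $e^i\,\D(K_0)f^j$. It maps onto $\D(K)$, because $K_0^*$ and $f$ generate $K^*$. Finally $\dim\D(K)=d^2\dim\D(K_0)$.
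\end{proof}

In particular, projective modules are free over $k[e]/(e^d)$. We grade $\D(K)$ by $\deg e=1$, $\deg f=-1$ and $\deg\D(K_0)=0$. For a graded module $N$, we write $N\rep i$ for $N$ with all degrees raised by $i$.

\subsection{Simple modules and their projective covers}

\begin{nota}
Let $X$ be a simple object of $\A$, and let $\kappa(X)$ be the scalar by which $\kappa$ acts on it. For $i\in\zz$ put $X_i=V^{\ot i}\ot X$, so that $\kappa(X_i)=q^{2i}\kappa(X)$. If $\kappa(X)^d=1$, define $s(X)\in\{1,\dots,d\}$ by $\kappa(X)=q^{1-s(X)}$. Otherwise put $s(X)=d$.

When $s=s(X)<d$, put $\sigma X=X_s$. Then $s(\sigma X)=d-s$. So $\sigma$ permutes the isomorphism classes of such objects, with $\sigma^{-1}X=X_{s-d}$ and $\sigma^2X=X_d$.
\end{nota}

We now follow the usual highest weight method for an algebra with a triangular decomposition (compare \cite{HN,Vay}). The scalars $a_i=(i)_q(1-q^{i-1}\kappa(X))$ satisfy
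\begin{equation}\label{recursion}
a_0=a_d=0,\qquad a_{i+1}-qa_i=1-q^{2i}\kappa(X).
\end{equation}
For $0<i<d$ we have $a_i=0$ exactly when $i=s(X)$.

Identify each $X_i$ with $X$ as a vector space, and place it in degree $i$. By Lemma \ref{modules} and \eqref{recursion}, there are two graded module structures on $\bigoplus_{i=0}^{d-1}X_i$:
\begin{itemize}
\item in $M^+(X)$, the map $e:X_{i-1}\to X_i$ is the identity and $f:X_i\to X_{i-1}$ is multiplication by $a_i$;
\item in $M^-(X)$, the map $e:X_{i-1}\to X_i$ is multiplication by $a_i$ and $f:X_i\to X_{i-1}$ is the identity.
\end{itemize}
For every module $N$ we have
\begin{equation}\label{adjunction}
\Hom(M^+(X),N)=\Hom_\A(X,\Ker f),\qquad \Hom(N,M^-(X))=\Hom_\A(N/eN,X).
\end{equation}
Indeed, let $\iota:X\to N$ and $\varphi:N\to X$ be morphisms in $\A$ with $f\iota=0$ and $\varphi e=0$. By induction, \eqref{recursion} gives $fe^i\iota=a_ie^{i-1}\iota$ and $\varphi f^ie=a_i\varphi f^{i-1}$. So $(e^i\iota)_i$ and $(\varphi f^i)_i$ are homomorphisms, and they are the only ones with components $\iota$ and $\varphi$ in degree zero.

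\begin{prop}\label{simples}
Let $s=s(X)$. The modules $L(X)=M^+(X)/\bigoplus_{i\geqslant s}X_i$, for $X$ simple in $\A$, form a complete list of pairwise non-isomorphic simple modules. If $s=d$ then $M^\pm(X)\cong L(X)$. If $s<d$ there are non-split sequences
\begin{gather*}
0\to L(\sigma X)\rep s\to M^+(X)\to L(X)\to0,\\
0\to L(X)\to M^-(X)\to L(\sigma X)\rep s\to0 .
\end{gather*}
\end{prop}

\begin{proof}
On $L(X)$ the kernel of $f$ is $X_0$. It generates $L(X)$ and meets every nonzero submodule. So $L(X)$ is simple and determines $X$. Since $M^+(X)/eM^+(X)$ is simple in $\A$, every proper submodule of $M^+(X)$ lies in $eM^+(X)$, and $M^+(X)$ has simple top. Dually, $M^-(X)$ has simple socle. Every simple module is a quotient of some $M^+(X)$ by \eqref{adjunction}. The sequences follow from the definitions, since $a_{s+j}=(j)_q(1-q^{j-1}\kappa(\sigma X))$.
\end{proof}

\begin{prop}\label{projective}
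Let $P(X)$ be the graded projective cover of $L(X)$, and let $s=s(X)$. If $s=d$ then $P(X)=L(X)$. If $s<d$ then $P(X)$ has three Loewy layers, namely
\[
L(X),\qquad L(\sigma^{-1}X)\rep{s-d}\oplus L(\sigma X)\rep s,\qquad L(X).
\]
\end{prop}

\begin{proof}
Write $P=P(X)$. By \eqref{adjunction}, the multiplicity of $Y$ in $P/eP$ is that of $L(X)$ in $M^-(Y)$. So $P/eP$ is $X$ if $s=d$, and is $X\oplus\sigma^{-1}X$ if $s<d$. As $P$ is free over $k[e]/(e^d)$, its dimension is $d\dim X$ in the first case and $2d\dim X$ in the second. The first case is thus complete.

Let $s<d$. Since $\D(K)$ is symmetric, $P$ is the injective hull of $L(X)\rep j$ for some $j$. It therefore contains $M^-(X)\rep j$ and $M^+(\sigma^{-1}X)\rep{j+s-d}$. These submodules are different, because $e^{d-1}$ kills only the first. So they meet in $\soc P$. Their sum has dimension $(2d-s)\dim X$, and must be $\rad P$.

The two middle composition factors thus begin in degrees $j+s$ and $j+s-d$. On the other hand, $M^+(X)$ and $M^-(\sigma^{-1}X)\rep{s-d}$ are quotients of $P$, so there are middle factors beginning in degrees $s$ and $s-d$. Hence $j=0$.
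\end{proof}

\subsection{Blocks}

Let $\Gamma$ be a connected graph without loops and with at least one edge. Replace each edge by two opposite arrows. The \textbf{zigzag algebra} of $\Gamma$ (see \cite{HK}) is the quotient of the resulting path algebra by the following relations. Paths of length three vanish. A path of length two vanishes unless it goes out and back along one edge. The remaining paths of length two at a given vertex are equal.

\begin{lemma}\label{zigzag}
Let $B$ be a block of a symmetric algebra. If its indecomposable projective modules have Loewy length three and its quiver has no loops, then $B$ is Morita equivalent to a zigzag algebra.
\end{lemma}

\begin{proof}
We may take $B$ basic, with primitive idempotents $\epsilon_i$. Then $\rad^2B$ has a basis of elements $z_i\in\epsilon_iB\epsilon_i$ on which the symmetrising form takes the value $1$. For $i\neq j$, the form pairs $\epsilon_iB\epsilon_j$ perfectly with $\epsilon_jB\epsilon_i$, and these spaces meet $\rad^2B$ trivially. Choose dual bases as the arrows. A product of two arrows is then one of the $z_i$ if the arrows are dual, and zero otherwise.
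\end{proof}

\begin{theo}\label{blocks}
Assume {\rm(C)}. Each simple object $X$ of $\A$ with $s(X)=d$ gives a simple block of $\D(H)$. The other blocks correspond to the orbits of $\sigma$.

Let $s(X)<d$, and let $r\geqslant1$ be least with $X_{rd}\cong X$. Then the block of $L(X)$ is Morita equivalent to the zigzag algebra of the cycle $\tilde A_{2r-1}$. That is, it has $2r$ vertices, arrows $b$ and $\bar b$ in the two directions, and relations $bb$, $\bar b\bar b$ and $b\bar b-\bar bb$. In particular $\D(H)$ is special biserial and domestic, and it has infinite representation type.
\end{theo}

\begin{proof}
We first show that the orbit of $X$ has $2r$ elements. Since $S^2=\id$ on $K_0$, the map $\vartheta(m)=m_{-1}m_0$ is a ribbon twist of $\A$. It acts on simple objects by nonzero scalars, and $\vartheta(X_j)=q^{j^2}\kappa(X)^j\vartheta(X)$. An odd power of $\sigma$ takes $X$ to some $X_j$ with $j\equiv s(X)\pmod d$. Then $\vartheta(X_j)=q^{s(X)}\vartheta(X)\neq\vartheta(X)$. So no odd power of $\sigma$ fixes $X$, while $\sigma^{2m}X=X_{md}$.

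Proposition \ref{projective} and Lemma \ref{zigzag} now give the blocks. A non-projective indecomposable module is killed by the square of the radical, and the separated quiver of the block consists of two copies of $\tilde A_{2r-1}$. This gives the representation type (see \cite[X.2]{ARS}).
\end{proof}

\begin{rmk}
In contrast with $\D(\Lambda_{n,d})$, cycles of different lengths can occur in one double. Take $K_0=k[C_3\times S_3]$ and let $g$ generate $C_3$. Let $\chi$ be the product of a faithful character of $C_3$ and the sign character. Then $r=2$ for the trivial object, and $r=1$ for the two-dimensional simple $S_3$-module with trivial coaction.
\end{rmk}

\section{Tensor products of simple $\D(H)$-modules}\label{sectiontensor}

We keep the notation of Section \ref{sectionquiver} and establish the following formula.

\begin{theo}\label{tensor}
Assume {\rm(C)}. Let $X$ and $Y$ be simple objects of $\A$, and let $X\ot Y\cong\bigoplus_ZZ^{\oplus n_Z}$ with $Z$ simple. Put $\alpha=s(X)$, $\beta=s(Y)$ and $\varpi=\alpha+\beta-d-1$. Then
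\[
L(X)\ot L(Y)\cong\bigoplus_Z\Theta(Z)^{\oplus n_Z},
\]
where $\Theta(Z)$ is as follows ($\theta$ is an integer, and empty sums are zero).
\begin{enumerate}[(a)]
\item If $\kappa(X)^d=\kappa(Y)^d=1$, then
\[
\Theta(Z)=\bigoplus_{\theta=\max\{0,\varpi+1\}}^{\min\{\alpha,\beta\}-1}L(Z_\theta)\ \oplus\bigoplus_{\varpi/2\leqslant\theta\leqslant\varpi}P(Z_\theta).
\]
\item If $\kappa(X)^d\kappa(Y)^d\neq1$, then $\Theta(Z)=\bigoplus_{\theta=0}^{\min\{\alpha,\beta\}-1}L(Z_\theta)$, which is projective.
\item If $\kappa(X)^d=\kappa(Y)^{-d}\neq1$, write $\kappa(X)\kappa(Y)=q^{1-m}$ with $0\leqslant m<d$. Then
\[
\Theta(Z)=\bigoplus_{m/2\leqslant\theta\leqslant m}P(Z_\theta)\ \oplus\bigoplus_{(m+d)/2\leqslant\theta<d}P(Z_\theta).
\]
\end{enumerate}
\end{theo}

\begin{rmk}
When $K_0$ is the algebra of an abelian group, $X\ot Y$ is simple, and (a) has the form of \cite[Theorem 4.1]{EGST}. See \cite{CMS,EGST2,Pe,SCZ2} for tensor products in the pointed case.
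\end{rmk}

The module category is braided, so we may assume that $\alpha\leqslant\beta$. Put $N=L(X)\ot L(Y)$, graded by total degree. Let $N^\natural$ be the module on the right hand side of the theorem, with each summand indexed by $\theta$ shifted by $\rep\theta$. Both live in non-negative degrees. We compare their composition factors and then locate the projective summands. The use of the kernel of a nilpotent generator for the second step comes from \cite{EGST}.

\subsection{Composition factors}

\begin{lemma}\label{factors}
The modules $N$ and $N^\natural$ have the same graded composition factors.
\end{lemma}

\begin{proof}
For a graded module $M$ put $\ch M=\sum_i[M_i]u^i$, a Laurent polynomial over the Grothendieck ring of $\A$. Put $v=[V]u$. The characters $\ch L(W)\rep i=u^i[W]\,(s(W))_v$ have distinct lowest terms, so they are linearly independent. It is therefore enough to compare characters.

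We have $\ch N=\sum_Zn_Z[Z](\alpha)_v(\beta)_v$, and $\kappa(Z)=\kappa(X)\kappa(Y)$ whenever $n_Z\ne0$. If $s=s(Z_\theta)<d$, Proposition \ref{projective} gives
\[
\ch P(Z_\theta)\rep\theta=[Z]\,(v^\theta+v^{\theta+s-d})\,(d)_v .
\]
If $s(Z_\theta)=d$, the character is $[Z]v^\theta(d)_v$.

In case (a), $s(Z_\theta)\equiv d+\varpi-2\theta\pmod d$, and
\[
(\alpha)_v(\beta)_v=\sum_{\theta=0}^{\alpha-1}v^\theta(d+\varpi-2\theta)_v .
\]
For $\theta>\varpi$ we have $0<d+\varpi-2\theta<d$, and the term is that of $L(Z_\theta)\rep\theta$. For $\theta=\varpi/2$ it is that of a simple projective module. For $\varpi/2<\theta\leqslant\varpi$, the terms with indices $\theta$ and $\varpi-\theta$ add up to $(v^\theta+v^{\varpi-\theta})(d)_v$, which is the term of $P(Z_\theta)\rep\theta$.

In case (b), $\beta=d$ and every $s(Z_\theta)$ equals $d$, so the identity is immediate.

In case (c), $\alpha=\beta=d$ and $s(Z_\theta)\equiv m-2\theta\pmod d$. The first sum contributes $(1+\dots+v^m)(d)_v$, with $\theta$ paired with $m-\theta$. The second contributes $(v^{m+1}+\dots+v^{d-1})(d)_v$, with $\theta$ paired with $m+d-\theta$.
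\end{proof}

\begin{lemma}\label{kernel}
The kernel of $f$ on $N$ and the quotient $N/eN$ live in degrees less than $\alpha$.
\end{lemma}

\begin{proof}
Write $N_{i,j}=X_i\ot Y_j$ for $0\leqslant i<\alpha$ and $0\leqslant j<\beta$. If $i+j\geqslant\alpha$ then $j\geqslant1$. By \eqref{relations}, $f$ maps $N_{i,j}$ to $N_{i-1,j}\oplus N_{i,j-1}$, and the second component is bijective. Looking at the nonzero component with least $j$, we see that $f$ is injective in each degree $\geqslant\alpha$.

Similarly, $e$ maps $N_{i,j-1}$ to $N_{i+1,j-1}\oplus N_{i,j}$ with bijective second component. So $N_{i,j}\subseteq eN+N_{i+1,j-1}$, and descending induction on $i$ gives $N_{i,j}\subseteq eN$ when $i+j\geqslant\alpha$.
\end{proof}

\subsection{Proof of the decomposition}

Call $i$ the \textbf{position} of the graded simple module $L(W)\rep i$. Write $N=N'\oplus Q$ as graded modules, where $Q$ is projective and $N'$ has no nonzero projective summand.

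A simple submodule of $N$ contributes to $\Ker f$ in the degree given by its position. A simple quotient contributes to $N/eN$ in the same way. By Lemma \ref{kernel}, both have position less than $\alpha\leqslant d$. Since the algebra is self-injective with radical cube zero, $\rad^2N'=0$. So every composition factor of $N'$ lies in its top or its socle, and has position less than $d$.

Let $P(W)\rep i$ be a non-simple summand of $Q$, and let $s=s(W)$. Its composition factors have positions $i+s-d$, $i$, $i$ and $i+s$. Here $i<d$ by the previous paragraph, and $i+s-d\geqslant0$. So exactly one factor, namely $L(\sigma W)\rep{i+s}$, has position at least $d$. This factor determines $W$ and $i$.

The non-simple projective summands of $N$ are therefore determined by its composition factors of position at least $d$. The same rule holds for $N^\natural$, since all the shifts $\theta$ are less than $d$. By Lemma \ref{factors}, $N$ and $N^\natural$ have the same non-simple projective summands. They also have the same simple projective summands, as these lie in simple blocks.

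It follows that $N'=0$ in cases (b) and (c). In case (a), the composition factors of $N'$ are the modules $L(Z_\theta)\rep\theta$ with $\max\{0,\varpi+1\}\leqslant\theta<\alpha$, each taken $n_Z$ times. Take two of them, $L(Z_\theta)\rep\theta$ and one of position $\theta'\geqslant\theta$. By Proposition \ref{projective}, a non-split graded extension between them, in either order, requires
\[
\theta'=\theta+s(Z_\theta)=\alpha+\beta-1-\theta\geqslant\beta\geqslant\alpha .
\]
This is impossible. Hence $N'$ is semisimple and $N\cong N^\natural$, which proves Theorem \ref{tensor}.\qed

\section{Representation type without the Chevalley property}\label{sectiontame}

From now on $k$ has characteristic zero and we no longer assume (C). The \textbf{principal block} of $H$ is the block containing the trivial module.

\begin{theo}\label{tame}
Let $H$ be a Hopf algebra which is not semisimple. Suppose that the principal block of $H$ is basic and has finite representation type. Then $\D(H)$ is domestic, and it has infinite representation type.
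\end{theo}

There is no longer a grading or a triangular decomposition to work with. We pass instead through a chain of separable extensions, ending with an algebra on three generators.

\subsection{Preliminaries}

In this section we allow infinite-dimensional modules. A module is \textbf{endofinite} if it has finite length over its endomorphism ring. It is \textbf{generic} if it is also indecomposable and infinite-dimensional. We use two results of W. Crawley-Boevey \cite{CB,CB2}. First, an algebra is domestic (we include finite type) if and only if it has finitely many generic modules. Second, an endofinite module is a direct sum of copies of finitely many indecomposable endofinite modules, and these have local endomorphism rings. The first lemma is a variant of results of S. Peacock \cite{Pea}.

\begin{lemma}\label{transfer}
Let $A$ and $B$ be finite-dimensional algebras. Let $\Phi:\mathrm{Mod}\,B\to\mathrm{Mod}\,A$ and $\Psi:\mathrm{Mod}\,A\to\mathrm{Mod}\,B$ be given by tensoring with finite-dimensional bimodules. Suppose that every $A$-module $M$ is a summand of $\Phi\Psi(M)$. If $B$ is domestic, or of finite type, then so is $A$.
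\end{lemma}

\begin{proof}
Both functors preserve direct sums and endofiniteness. Let $M$ be generic. By Azumaya's theorem, $M$ is a summand of $\Phi(Y)$ for an indecomposable summand $Y$ of $\Psi(M)$. This $Y$ is infinite-dimensional, hence generic. Each $\Phi(Y)$ has finitely many indecomposable summands up to isomorphism, which gives the domestic case. For finite type, argue in the same way with finite-dimensional modules.
\end{proof}

The lemma applies when $A$ is a quotient of $B$. By Maschke's argument, it also applies in both directions to an algebra and a crossed product of a finite group over it.

The positivity argument in part (c) below is the one used for semisimple Hopf algebras and fusion categories in \cite{LR,ENO}.

\begin{lemma}\label{separable}
Let $B$ be a Hopf subalgebra of a Hopf algebra $A$, and suppose that $A=B\oplus C$ for a subcoalgebra $C$. Then:
\begin{enumerate}[(a)]
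\item $C$ is a $B$-bimodule;
\item the subalgebra $I=\{\psi\in A^*\mid\psi(ab)=\psi(a)\varepsilon(b)\text{ for }a\in A,\ b\in B\}$ of $A^*$ is semisimple;
\item every $A$-module $M$ is a summand of $A\ot_BM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be a $C$-comodule, and let $N,N'$ be $B$-comodules, all finite-dimensional. With the appropriate dual, $\Hom(N',X\ot N)=\Hom(N'\ot N^*,X)=0$. So $X\ot N$ is a $C$-comodule, and likewise so is $N\ot X$. Taking matrix coefficients gives $CB+BC\subseteq C$.

(b) Let $p\in A^*$ be the central idempotent equal to $\varepsilon$ on $B$ and to $0$ on $C$. By (a), $p(bab')=\varepsilon(b)p(a)\varepsilon(b')$ for $b,b'\in B$. Hence $p\in I$ and $S(p_1)\ot p_2\in I\ot I$. For $\psi\in I$ we have $p\psi=\psi(1)p$ and $\Delta(\psi)\in A^*\ot I$. Therefore
\[
p_1\ot p_2\psi=\Delta(p\psi_2)\,(S^{-1}(\psi_1)\ot1)=p_1S^{-1}(\psi)\ot p_2 .
\]
Applying $S\ot\id$ gives $S(p_1)\ot p_2\psi=\psi S(p_1)\ot p_2$. Also $S(p_1)p_2=1$. So $I$ is separable.

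(c) We have $I=(A\ot_Bk)^*$. Let $\ell_\psi$ be left multiplication by $\psi$ on $I$, and define $r_a$ on $I$ by $r_a\psi=\psi(a\,?)$. Then
\[
r_{aa'}=r_{a'}r_a,\qquad \ell_{r_a\psi}=r_{a_1}\ell_\psi\, r_{S^{-1}(a_2)},\qquad S^2r_a=r_{S^{-2}(a)}S^2 .
\]
Define $z\in I^*=A\ot_Bk$ by $z(\psi)=\tr(\ell_\psi S^2|_I)$. These identities give
\[
z(r_a\psi)=\tr\bigl(\ell_\psi\, r_{S^{-2}(a_1)S^{-1}(a_2)}S^2|_I\bigr)=\varepsilon(a)z(\psi).
\]
So $z$ spans a trivial submodule. Its image under the augmentation $A\ot_Bk\to k$ is $\tr(S^2|_I)$.

Now $S^2$ is an automorphism of finite order of the semisimple algebra $I$. The simple factors which it moves contribute $0$ to the trace. On a factor which it preserves, it is conjugation by a matrix $\rho$ of finite order, and the contribution is $\tr(\rho)\tr(\rho^{-1})$. Under a complex embedding of the cyclotomic field involved, this is $|\tr\rho|^2\geqslant0$. The factor $kp$ contributes $1$. So the trace is nonzero, and $k$ is a summand of $A\ot_Bk$. Finally, $(A\ot_Bk)\ot M\cong A\ot_BM$.
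\end{proof}

\begin{lemma}\label{small}
Let $q$ have order $d\geqslant2$, and let $\mu,\lambda_+,\lambda_-\in k$. The algebra $W$ generated by $\gamma,E,F$ subject to
\begin{gather*}
\gamma^d=1,\qquad\gamma E=qE\gamma,\qquad\gamma F=q^{-1}F\gamma,\\
E^d=\lambda_+,\qquad F^d=\lambda_-,\qquad FE-qEF=1-\mu\gamma^2
\end{gather*}
is domestic.
\end{lemma}

\begin{proof}
Clearly $\dim W\leqslant d^3$. The element $C=\bigl(EF-\frac1{1-q}-\frac{\mu}{q(1-q)}\gamma^2\bigr)\gamma^{-1}$ is central. If $\lambda_+\neq0$, then $W$ is generated by $\gamma$, $E$ and $C$, and the relations between $\gamma$ and $E$ define the matrix algebra $M_d(k)$. So $W$ is a matrix algebra over $k[C]$ and has finite type. The case $\lambda_-\neq0$ is the same.

Let $\lambda_+=\lambda_-=0$. If $\mu^d=1$, then $g\mapsto\gamma$, $g'\mapsto\mu\gamma$, $e\mapsto E$, $f\mapsto F$ makes $W$ a quotient of the double of a Taft algebra, and Theorem \ref{blocks} applies. If $\mu^d\ne1$, use the formulae for $M^+(X)$ with $X=k$, with $\gamma$ acting on $X_i$ as $q^{i+j}$ and with $\mu q^{2j}$ in place of $\kappa(X)$. For $0\leqslant j<d$ they give $d$ non-isomorphic simple modules of dimension $d$. So $W$ is semisimple.
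\end{proof}

\subsection{Reduction to a subalgebra of the double}\label{reduction}

Let $H$ be as in Theorem \ref{tame}, and put $K=H^*$. Tensoring with a one-dimensional module permutes the blocks of $H$. So the simple modules in the principal block form a group, and the modules in this block are closed under tensor products and duals. The dual of the block is therefore a pointed Hopf subalgebra $T$ of $K$, and it is a direct summand of $K$ as a coalgebra.

The Hopf algebra $T^*$ satisfies (C), so Proposition \ref{structure} describes $T$. The arrows of its quiver join a grouplike element $h$ to $gh$. As the quiver is connected,
\[
T=k\rep{g,x},\qquad gx=qxg,\qquad x^d=\lambda(1-g^d).
\]

By \eqref{cross}, $\D'=TK^*$ is a Hopf subalgebra of $\D(K)$, and it is a direct summand as a coalgebra. Restriction of functionals gives a surjection of Hopf algebras $\pi:\D'\to\D(T)$. By Lemmas \ref{transfer} and \ref{separable}(a),(c), the algebras $\D(K)$ and $\D'$ are domestic together and of finite type together. Since $\D(T)$ has infinite type by Theorem \ref{blocks}, so has $\D(K)$. It remains to prove that $\D'$ is domestic.

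Let $\delta=(\pi\ot\id)\Delta:\D'\to\D(T)\ot\D'$. Its coinvariants form the algebra $I'$ of functionals on $K$ which are invariant under left multiplication by $T$. By Lemma \ref{separable}(b) and the antipode, $I'$ is semisimple. A surjection of finite-dimensional Hopf algebras is cleft \cite{Schn}. So there is a convolution invertible colinear map $j:\D(T)\to\D'$ with $j(1)=1$, and $y\ot\psi\mapsto j(y)\psi$ is a bijection $\D(T)\ot I'\to\D'$.

The element $g^d$ is central in $T$. So the counit of $T$ and restriction of functionals to $\rep{g^d}$ define a Hopf algebra map from $\D(T)$ onto $k\rep{g^d}^*$, which is the algebra of a cyclic group. Its coinvariants form the Hopf subalgebra
\[
U=T\cdot\bigl(T/(g^d-1)T\bigr)^* .
\]
Since $T/(g^d-1)T$ is a Taft algebra, $U$ has the basis $e^if^lh$, where $0\leqslant i,l<d$ and $h\in G:=\rep g\times\rep{g'}$. The relations \eqref{relations} hold in $U$.

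The composite surjection $\D'\to k\rep{g^d}^*$ is cleft too. So $\D'$ is a crossed product of a cyclic group over
\[
B=j(U)I'=\delta^{-1}(U\ot\D').
\]
Thus it is enough to prove that $B$ is domestic.

\subsection{Proof of the theorem}\label{endproof}

For $h\in G$ put $B_h=\{b\mid\delta(b)=h\ot b\}=j(h)I'$. Then $B_G=\bigoplus_hB_h$ is a crossed product of $G$ over $I'$, so it is semisimple. Let $\omega$ be the character of $G$ with $\omega(g)=\omega(g')=q$. Let $\phi$ be the automorphism of $B_G$ which acts on $B_h$ as $\omega(h)$. Note that $\phi^d=\id$.

Choose a separability element $\sum u_i\ot v_i$ of $B_G$. Passing to its homogeneous component of total degree $1\in G$, we may assume that $u_i\in B_{h_i}$ and $v_i\in B_{h_i^{-1}}$. Put
\[
E=\sum u_i\,j(e)\,\phi(v_i),\qquad F=\sum u_i\,j(f)\,\phi^{-1}(v_i).
\]
We have $\sum bu_i\ot v_i=\sum u_i\ot v_ib$ and $\sum u_iv_i=1$. Also $heh^{-1}=\omega(h)e$ and $hfh^{-1}=\omega(h)^{-1}f$. Hence, for $b\in B_G$,
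\begin{equation}\label{EF}
\begin{aligned}
bE&=E\phi(b),&\qquad\delta(E)&=e\ot1+g\ot E,\\
bF&=F\phi^{-1}(b),&\delta(F)&=f\ot1+g'\ot F .
\end{aligned}
\end{equation}
From \eqref{relations} and the $q$-binomial formula we obtain
\[
E^d-\lambda\in B_{g^d},\qquad F^d\in B_1,\qquad c:=1-FE+qEF\in B_{\kappa}.
\]
By \eqref{EF}, the elements $E^d$, $F^d$ and $c$ lie in the centre of $B_G$. The first two are fixed by $\phi$, and $\phi(c)=q^2c$.

For $b\in B_h$, the term of $\delta(E^iF^lb)$ of highest degree in $e$ and $f$ is $e^if^lh\ot b$. So the $E^iF^l$ with $0\leqslant i,l<d$ are right linearly independent over $B_G$. They form a basis of $B$, because $\dim B=d^2\dim B_G$. The relations above therefore present $B$ over $B_G$. In particular, $B$ has an automorphism $\gamma$ of order $d$ which fixes $B_G$ pointwise and sends $E$ to $qE$ and $F$ to $q^{-1}F$.

Form the skew group algebra $\tilde B=B\rtimes\rep\gamma$. For $b\in B_h$ with $\omega(h)=q^m$, put $\hat b=b\gamma^{-m}$. The map $b\mapsto\hat b$ is an isomorphism of $B_G$ onto a subalgebra $\hat B_G$. By \eqref{EF}, this subalgebra commutes with $\gamma$, $E$ and $F$, and together they generate $\tilde B$. Its centre contains $E^d$, $F^d$ and $\hat c$, and
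\[
FE-qEF=1-\hat c\,\gamma^2 .
\]
Each primitive central idempotent of $\hat B_G$ is central in $\tilde B$. In the corresponding factor of $\tilde B$, the elements $E^d$, $F^d$ and $\hat c$ become scalars. So this factor is a matrix algebra over a quotient of one of the algebras $W$ of Lemma \ref{small}. Hence $\tilde B$ is domestic, and so is $B$ by Lemma \ref{transfer}. This proves Theorem \ref{tame}.\qed

\begin{rmk}
The hypothesis on the characteristic cannot be dropped. In characteristic $\ell>0$, the Hopf algebra $\Lambda_{n,d}\ot k[C_\ell^3]^*$ has principal block $\Lambda_{n,d}$, but its double has the wild algebra $k[C_\ell^3]$ as a quotient.
\end{rmk}

\section{Doubles with a block of type $\tilde D$}\label{sectionexample}

We finish by showing that the description of the quiver in Theorem \ref{blocks} depends on the Chevalley property.

\begin{theo}\label{example}
For each odd $n\geqslant3$ there is a Hopf algebra $K$ of dimension $8n$ and of finite representation type with the following properties.
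\begin{enumerate}[(a)]
\item The dual $K^*$ satisfies the hypothesis of Theorem \ref{tame}.
\item The principal block of $\D(K)$ is Morita equivalent to the zigzag algebra of $\tilde D_{n+2}$. In particular, $\D(K)$ is not special biserial.
\item The other blocks of $\D(K)$ are simple, and the tensor product of two simple modules is semisimple or projective.
\end{enumerate}
\end{theo}

\begin{rmk}
Our $K$ is an extension by $C_2$ of a pointed Hopf algebra of dimension $4n$. The possibility of such extensions was analysed by M. Beattie, G.A. Garc\'ia, S-H. Ng and J. Roat \cite{BGNR}. Examples with neither the Chevalley property nor its dual were constructed by S-H. Ng and X. Wang \cite{NW}. We expect $K$ to be their $\mathcal N(2n,-1)$, and we claim novelty only for the statements on the double. We construct $K$ in the form that we need.
\end{rmk}

\subsection{Construction of $K$}

Let $T$ be the Hopf algebra generated by a grouplike element $g$ of order $2n$ and an element $x$, with $gx=-xg$, $x^2=1-g^2$ and $\Delta(x)=x\ot1+g\ot x$. Put $\varsigma=g^n$ and $a=g\varsigma$. Then $a$ is central of odd order $n$, so $1+a$ is invertible. Let $b\in\rep a$ satisfy $b^2=a$, and put
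\[
\eta=\frac x{1+a},\qquad t=\frac{a-1}{a+1},\qquad \nu=\frac{b+b^{-1}}2 .
\]
Then $\eta^2=-t$ and $\varsigma\eta=-\eta\varsigma$. Fix $\mathrm i\in k$ with $\mathrm i^2=-1$. There is an algebra automorphism $\tau$ of $T$ with $\tau(\varsigma)=\varsigma$, $\tau(a)=a^{-1}$ and $\tau(\eta)=\mathrm i\eta$. It fixes $\nu$, and $\tau^2$ is conjugation by $\varsigma$. We can therefore form the crossed product
\[
K=T\oplus Tw,\qquad wy=\tau(y)w\quad(y\in T),\qquad w^2=\varsigma\nu^{-1}.
\]
The algebra $T$ is the product of Sweedler's algebra and $n-1$ matrix algebras. So $K$ has finite type by Lemma \ref{transfer}.

In $T\ot T$ put $\eta'=\eta\ot1$, $\eta''=\varsigma\ot\eta$, $t'=t\ot1$ and $t''=1\ot t$. Put $J=1-\eta'\eta''$ and $\bar J=(\tau\ot\tau)(J)=1+\eta'\eta''$. The elements $\eta'$ and $\eta''$ anticommute, and the definitions give
\[
J\bar J=1+t't''=\frac{\Delta(\nu)}{\nu\ot\nu},\qquad
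\Delta(\eta)=\frac{(1-t'')\eta'+(1+t')\eta''}{1+t't''}.
\]
So $J$ is invertible, and multiplying out shows that $J\Delta(\eta)=\eta'+\eta''$.

Extend $\Delta$ and $\varepsilon$ to $K$ by $\Delta(w)=J^{-1}(w\ot w)$ and $\varepsilon(w)=1$. We check that this makes $K$ a Hopf algebra.
\begin{itemize}
\item The relation $w\eta=\mathrm i\eta w$ is preserved because $\bar J(\eta'+\eta'')=(\eta'+\eta'')J$. The relations with $a$ and $\varsigma$ are preserved because $a\ot a$ and $\varsigma\ot\varsigma$ commute with $J$. The formula for $J\bar J$ gives $\Delta(w)^2=\Delta(\varsigma\nu^{-1})$.
\item Since $J\Delta(\eta)=\eta'+\eta''$, both $(J\ot1)(\Delta\ot\id)(J)$ and $(1\ot J)(\id\ot\Delta)(J)$ are equal to
\[
1-\eta\varsigma\ot\eta\ot1-\eta\varsigma\ot\varsigma\ot\eta-1\ot\eta\varsigma\ot\eta .
\]
So $\Delta$ is coassociative. The counit axiom holds because $\varepsilon(\eta)=0$.
\item The image of the Galois map $y\ot y'\mapsto\Delta(y)(1\ot y')$ contains $T\ot K$. Hence it contains $\Delta(w)(T\ot K)=Tw\ot K$. So this map is bijective, and $K$ has an antipode.
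\end{itemize}
Both $T$ and $Tw$ are subcoalgebras. So the principal block of $K^*$ is the connected basic Nakayama algebra $T^*$. This proves (a).

\subsection{The blocks of $\D(K)$}

Let $\D'=TK^*$ as in Section \ref{reduction}. By \eqref{cross}, $\D(K)=\D'\oplus\D'w$ is a crossed product of $C_2$ over $\D'$. In particular, the radical of $\D(K)$ is generated by that of $\D'$.

Let $p\in K^*$ be the idempotent of the principal block. It is $T$-invariant on both sides, so it is central in $\D'$ by \eqref{cross}, and $p\D'\cong\D(T)$. Apply Theorem \ref{blocks} to $T^*$, with $d=2$. The simple objects $X$ with $\kappa(X)=1$ are the $2n$ powers of $V$. So $\D(T)$ has exactly one non-simple block. It is a cycle of one-dimensional modules $k_j$, for $j\in\zz/2n\zz$, where the coaction on $k_j$ is given by $g^j$.

\begin{proof}[Proof of Theorem \ref{example}(b)]
Conjugation by $w$ fixes the trivial module $k_0$. So it acts on the cycle as the identity or as the reflection $j\mapsto-j$. Suppose that it fixes $k_1$. Then $k_1$ extends to $\D(K)$, so there is a character $\zeta$ of $K$ satisfying the Yetter-Drinfel'd condition $y_1g\,\zeta(y_2)=\zeta(y_1)\,gy_2$ for all $y\in K$. Every character kills $\eta$, so the choice $y=w$ gives $wg=gw$. But $wgw^{-1}=g^{-1}\neq g$. Hence $w$ acts as the reflection.

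By Clifford theory, the simple $\D(K)$-modules lying over this block are the two extensions of $k_0$, the two extensions of $k_n$, and the modules $S_j$ induced from $k_j$ for $0<j<n$. For every $\D(K)$-module $M$ we have
\[
\Ext^1_{\D(K)}(S_j,M)=\Ext^1_{\D'}(k_j,M),\qquad\Ext^1_{\D(K)}(M,S_j)=\Ext^1_{\D'}(M,k_j).
\]
Restriction to $\D'$ is injective on $\Ext^1$, so there are no extensions among the four one-dimensional modules. The quiver is thus the double of the path $S_1,\dots,S_{n-1}$ with two further vertices attached at each end. This graph is $\tilde D_{n+2}$. The indecomposable projective modules have Loewy length three, as they do over $\D'$, so Lemma \ref{zigzag} applies. Three arrows start at $S_1$, so the block is not special biserial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}(c)]
We show that $(1-p)\D'$ is semisimple. The two-dimensional representation of $T$ used in \eqref{relations} extends to $K$ by $w\mapsto\left(\begin{smallmatrix}\mathrm i&0\\0&1\end{smallmatrix}\right)$. Write the extension as $\left(\begin{smallmatrix}\xi&F\\0&\varepsilon\end{smallmatrix}\right)$. Then $p=(1+\xi^2)/2$.

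Skew derivations are determined by their values on $g$, $\eta$ and $w$. Comparing these values gives first $\xi F\xi^{-1}=-F$, and then $F^2=(1-\xi^2)/8$; for the latter, note that $F^2(w)=F(\eta\varsigma w)F(\eta w)=1/4$. By \eqref{cross} we also have $gF=-Fg$, $\xi x=-x\xi$ and $Fx+xF=1-c$, where $c=g\xi$.

In the notation of Section \ref{endproof} we have $B_G=k\rep{g,\xi}$, and the elements $x$ and $F$ satisfy \eqref{EF}. So $B$ is generated by $g$, $x$, $F$ and the central element $c$, which has finite order. In $(1-p)B$ we have $c^2=-g^2$, and therefore
\[
x^2=1+c^2,\qquad F^2=\tfrac14,\qquad Fx+xF=1-c .
\]
The discriminant $(1+c^2)-(1-c)^2=2c$ is invertible. So $c$, $x$ and $F$ generate a quotient of a non-degenerate Clifford algebra over the semisimple algebra $k[c]$. This quotient is semisimple and is normalised by $g$. Hence $(1-p)B$ is semisimple, and so is the crossed product $(1-p)\D'$.

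It follows that the non-projective simple $\D(K)$-modules are those found in (b). A tensor product of two of them restricts to a direct sum of one-dimensional $\D'$-modules, so it is semisimple. Any other tensor product of simple modules has a projective factor, so it is projective.
\end{proof}

\end{document}
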